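# Energy functions for Morse–Smale diffeomorphisms and weak reducibility of Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grines, Laudenbach and Pochinka proved that a Morse–Smale diffeomorphism of a closed 3-manifold has a dynamically ordered energy function if its one-dimensional attractors and repellers are strongly tightly embedded, and only if they are tightly embedded. We determine exactly for which manifolds and genera these conditions are criteria: there must be no weakly reducible Heegaard splitting of that genus. We also show that tightness is insufficient on every closed orientable 3-manifold, and that strong tightness cannot be replaced by a weaker condition on the dynamics near the attractors and repellers.

## 1. Introduction

### Definitions

Throughout, $M$ is a closed connected oriented 3-manifold and $f$ is an orientation-preserving Morse–Smale diffeomorphism of $M$. The *index* of a periodic point $p$ is $\dim W^u(p)$. Write $p\prec q$ if $p\ne q$ and $W^s(p)\cap W^u(q)\neq\emptyset$. The *height* of a periodic orbit is the maximal length of a $\prec$-chain from it down to a sink. We equip $f$ with a *dynamical numbering* $\mathcal O_1,\mathcal O_2,\dots$ of its periodic orbits, that is, one ordered first by index and then by height.

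An *energy function* is a Morse function $\varphi$ whose critical points are exactly the periodic points, with $\varphi(f(x))<\varphi(x)$ at all other points. It is *dynamically ordered* if $\varphi(\mathcal O_i)=i$ and every periodic point $p$ is a nondegenerate extremum of $\varphi$ on $W^u(p)$ and on $W^s(p)$.

If $\mathcal O_i$ has index 1, then $A_i=\bigcup_{l\le i}W^u(\mathcal O_l)$ is a *one-dimensional attractor*. Suppose it has $c_i$ components, $r_i$ saddles and $s_i$ sinks. A neighbourhood $M_i$ of $A_i$ is *tight* if:

- $f(M_i)\subset\operatorname{int}M_i$ and $\bigcap_{n\ge0} f^n(M_i)=A_i$;
- $M_i$ consists of $c_i$ handlebodies of total genus $c_i+r_i-s_i$;
- $M_i$ meets $W^s(\sigma)$ transversally in one disc, for each $\sigma\in\mathcal O_i$.

It is *strongly tight* if also $M_i\setminus A_i\cong\partial M_i\times(0,1]$. We call $f$ *(strongly) tight* if all one-dimensional attractors of $f$, and of $f^{-1}$ with the reversed numbering, have (strongly) tight neighbourhoods.

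Let $A$ be the union of the unstable manifolds of the points of index $\le1$. Let $R$ be the union of the stable manifolds of the points of index $\ge2$. Both sets are compact and connected. Put
$$B=M\setminus R,\qquad B^*=M\setminus A,\qquad V=B\cap B^* .$$
If $n_k$ is the number of periodic points of index $k$, the *genus* of $f$ is
$$g(f)=1+n_1-n_0=1+n_2-n_3 .$$

### Previously known results

Pixton [P] found a Morse–Smale diffeomorphism of $S^3$ with no energy function. His example is not tight. The best general result I know is that of Grines, Laudenbach and Pochinka [GLP2, Theorems 1 and 2]:
$$\text{strongly tight}\ \Longrightarrow\ \text{a dynamically ordered energy function exists}\ \Longrightarrow\ \text{tight}.\tag{GLP}$$
Their Theorem 3 says that tightness is sufficient on $S^3$ in the absence of heteroclinic curves. In that case $g(f)=0$.

The paper [GLP1] gives an example on $S^2\times S^1$ showing that the first arrow cannot be reversed. It also gives a criterion for self-indexing energy functions of gradient-like diffeomorphisms, those for which $p\prec q$ implies that $p$ has smaller index than $q$. That criterion assumes a one-parameter family of trapping handlebodies, which become sublevel sets of the function. The later criterion of [BaGP] concerns regular homeomorphisms of $S^3$.

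### New results

A Heegaard splitting $M=P\cup_SQ$ is *weakly reducible* if there are disjoint essential curves $\alpha,\beta\subset S$ bounding discs in $P$ and $Q$ respectively. Otherwise it is *strongly irreducible*. It is *reducible* if $\alpha$ and $\beta$ can be taken parallel.

**Main Theorem.** *For given $M$ and $g\geq0$, the following are equivalent.*

1. *$M$ has no weakly reducible Heegaard splitting of genus $g$.*
2. *For every $f$ on $M$ of genus $g$, a dynamically ordered energy function exists if and only if $f$ is tight.*
3. *For every $f$ on $M$ of genus $g$, a dynamically ordered energy function exists if and only if $f$ is strongly tight.*

*The same holds within the class of gradient-like diffeomorphisms, with "reducible" in place of "weakly reducible".*

In particular, tightness is necessary and sufficient in each of these cases:

- $g(f)\le1$ and $M\ne S^2\times S^1$. This contains [GLP2, Theorem 3].
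- $M$ is irreducible, $g(f)$ is its Heegaard genus, and $f$ is gradient-like. Indeed, a minimal genus splitting of an irreducible manifold is not reducible.
- $M$ is irreducible and non-Haken, $g(f)$ is its Heegaard genus, and $f$ is arbitrary. Indeed, weakly reducible splittings of such manifolds are reducible [CG].

The Main Theorem follows at once from (GLP) and Theorems A and C below.

**Theorem A.** *Let $f$ be tight. Let $P\subset B$ be a compact connected neighbourhood of $A$ bounded by a connected surface of genus $g(f)$, for instance a tight neighbourhood. Then $\partial P$ is a Heegaard surface of $M$. Suppose it is strongly irreducible, or that $f$ is gradient-like and it is not reducible. Then $f$ is strongly tight.*

**Theorem B.** *Let $f$ be tight but not strongly tight. Then there is a Morse–Smale diffeomorphism $f'$, with the same periodic points and equal to $f$ near $A\cup R$, that has no energy function at all.*

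Hence any condition on the germ of $f$ along $A\cup R$ that guarantees a dynamically ordered energy function implies strong tightness.

**Theorem C.** *Suppose $M$ has a weakly reducible Heegaard splitting of genus $g$. Then $M$ carries tight diffeomorphisms $f,f'$ of genus $g$, with the same periodic points and equal near $A\cup R$, such that:*

- *$f$ has a dynamically ordered energy function but is not strongly tight;*
- *$f'$ has no energy function.*

*If the splitting is reducible, both can be taken gradient-like.*

Every $M$ has reducible splittings. So both arrows of (GLP) are strict on every $M$, including $S^3$, and no condition on the germ along $A\cup R$ is a criterion for all $f$.

For diffeomorphisms with one sink and one source, the embedding hypotheses can be replaced by an algebraic one.

**Theorem D.** *If $f$ has exactly one sink and one source, then $f$ is strongly tight if and only if $\pi_1(V)$ is finitely generated.*

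Under condition 1 of the Main Theorem, such an $f$ therefore has a dynamically ordered energy function exactly when $\pi_1(V)$ is finitely generated.

I do not give a test for an individual $f$ that is tight but not strongly tight. Theorems B and C show that such a test must use the dynamics away from $A\cup R$.

### Tools and credit

Regluing along the orbit space $V/f$, used in §4, is the viewpoint of [BoGP]. The construction in §5 uses the familiar splicing operation of knot theory, and extends the phenomenon of [GLP1, §5] to all weakly reducible splittings. I recall strong irreducibility being mentioned by the authors of [GLP1] in connection with self-indexing functions. I claim no priority for the strongly irreducible case of Theorem A when $f$ is already known to have a self-indexing energy function.

Besides (GLP), basic Morse–Smale theory [Sm], the loop theorem and Dehn's lemma, we use the following facts. Corners are smoothed without comment.

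**(T1)** For a compact 3-submanifold $E\subset\mathbb R^3$, the number $b_1(E)$ is the total genus of $\partial E$. If $\partial E$ is a sphere, then $E$ is a ball.

**(T2)** Let $K$ be a compact connected orientable irreducible 3-manifold, and $S$ a boundary component of positive genus. If $\pi_1S\to\pi_1K$ is an isomorphism, then $K\cong S\times I$ [H, Theorem 10.2].

**(T3)** A compact orientable irreducible 3-manifold with nonempty incompressible boundary has a characteristic submanifold $\Xi$. Its components are $I$-bundles and Seifert manifolds, its frontier consists of essential annuli and tori, and every essential annulus can be properly isotoped into $\Xi$ [JS, J].

**(T4)** Let a group generated by $t_1,\dots,t_m$ act on a tree without inversions. If every $t_i$ and every $t_it_j$ fixes a vertex, then the group fixes a vertex [Se, I.6.5].

## 2. Envelopes

Let $F$ be a positive power of $f$ fixing all periodic points. List the saddles of index 1 as $\sigma_1,\dots,\sigma_r$, orbit by orbit, following the numbering. Let $X_j$ and $U_j$ be the unions of the unstable and of the stable manifolds, respectively, of the sinks and of $\sigma_1,\dots,\sigma_j$.

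Then $X_j$ is a compact attractor of $F$ with open basin $U_j$, and $(U_r,X_r)=(B,A)$. The set
$$W_j=W^s(\sigma_j)=U_j\setminus U_{j-1}$$
is a properly embedded plane in $U_j$, and it meets $X_j$ only at $\sigma_j$.

Basins of sinks are contractible. Adding tubular neighbourhoods of the planes one at a time shows that $U_j$ is homotopy equivalent to a graph with $n_0$ vertices and $j$ edges.

A *piece at stage $j$* is a pair $(U,X)$, where $U$ is a component of $U_j$ and $X=X_j\cap U$. Its *genus* $g(U)$ is the rank of the free group $\pi_1U$. Both $U$ and $X$ are $F$-invariant. The set $X$ is connected, because the iterates of a compact connected set in $U$ containing $X$ shrink to $X$. Since $\dim X\le1$, it separates no connected open set.

If $\sigma_j\in U$, the components of $U\setminus W_j$ give pieces at stage $j-1$, called the *children* of $(U,X)$. There is either one child, of genus $g(U)-1$, or two children whose genera sum to $g(U)$.

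By [GLP2, Proposition 1], $A$ has a handlebody neighbourhood in $B$. Applying iterates of $f$, we see that every compact subset of $B$ embeds in $\mathbb R^3$. So (T1) applies to compact submanifolds of $U$.

Since $H_2(U;\mathbb Z/2)=0$ and $U$ is noncompact, a closed connected surface in $U$ bounds a unique compact region. The surface *encloses* $X$ if $X$ lies in the interior of this region.

**Definition.** An *envelope* of $(U,X)$ is a compact connected 3-submanifold $E\subset U$ with $X\subset\operatorname{int}E$, whose boundary is connected and has genus $g(U)$.

**Lemma 1.** *Let $(U,X)$ be a piece, and $E\subset U$ a compact 3-submanifold with $X\subset\operatorname{int}E$.*

*(a) If $E$ is connected, then $\pi_1E\to\pi_1U$ is onto. It is an isomorphism if $E$ is a handlebody envelope.*

*(b) Some component of $\partial E$ encloses $X$. Every surface enclosing $X$ has genus at least $g(U)$.*

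*(c) If $g(U)\ge1$, then $U\setminus X$ is irreducible, and the boundary of every envelope is $\pi_1$-injective in $U\setminus X$.*

*Proof.* (a) A high iterate of $F$ carries a finite set of loops generating $\pi_1U$ into $E$, and the images still generate. A surjection between free groups of the same finite rank is an isomorphism.

(b) Off $\partial E$, the indicator function of $E$ is the mod 2 sum of the indicator functions of the regions bounded by the components of $\partial E$. Hence one of these regions contains the connected set $X$. The genus bound follows from (a) and (T1).

(c) A sphere in $U\setminus X$ bounds a ball in $U$, and this ball misses $X$ by (b). Suppose the boundary of an envelope had a compressing disc in $U\setminus X$. Adding or removing a neighbourhood of the disc would give a neighbourhood of $X$ all of whose boundary components have genus less than $g(U)$. This contradicts (b). The loop theorem now gives injectivity. ∎

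We will use the following standard consequence of (c). Let $g(U)\geq 1$, and let $\Sigma$ be a disjoint union of boundaries of envelopes. Consider finitely many disjoint properly embedded planes in $U$, each meeting $X$ in one point. The innermost disc argument gives a compactly supported ambient isotopy of $U\setminus X$ after which $\Sigma$ is transverse to the planes, and every intersection curve surrounds the marked point of its plane. We call this *normal position*. If $\Sigma$ was already transverse, the number of curves does not increase.

**Lemma 2.** *Let $(U,X)$ be the piece at stage $j$ containing $\sigma_j$. Suppose an envelope $E$ meets $W_j$ transversally in one disc $D$. Then cutting $E$ along $D$ gives one envelope for each child.*

*Proof.* Remove a neighbourhood of $D$ thin enough to miss $X_{j-1}$.

If there is one child, Lemma 1(a) gives a loop in $E$ crossing $W_j$ an odd number of times. So $D$ does not separate $E$. Then $\partial D$ does not separate $\partial E$, because closed surfaces in $U$ separate. The cut therefore has connected boundary of genus $g(U)-1$.

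If there are two children, then $D$ separates $E$. The boundary genera of the two parts sum to $g(U)$, and by Lemma 1(b) each is at least the genus of the corresponding child. So both inequalities are equalities. ∎

**Lemma 3.** *If $\pi_1V$ is finitely generated, so is $\pi_1(U\setminus X)$ for every piece.*

*Proof.* It suffices to pass from a piece $(U,X)$ at stage $j$ to a child $(U',X')$. The manifold $U\setminus X$ is obtained from $U\setminus X_{j-1}$ by deleting the properly embedded line $W^u(\sigma_j)$. So $\pi_1(U\setminus X)\to\pi_1(U\setminus X_{j-1})$ is onto. Cutting along the plane $W_j$ shows that $\pi_1(U'\setminus X')$ is a free factor of the latter group, hence a quotient of it. ∎

**For the rest of §2, and in §§3–4, $f$ is tight.** The arguments in §§2–3 use only that the numbering respects the index and $\prec$, so they also apply to $f^{-1}$.

Each component of the basin of $A_i$ contains exactly one component of a tight neighbourhood $M_i$. By Lemma 1(b) and the formula for the total genus, these components are envelopes. Cut them along the stable discs of the points of $\mathcal O_i$, one at a time in reverse order, and apply Lemma 2. This shows:

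> For each $j\geq1$, the piece $(U,X)$ at stage $j$ containing $\sigma_j$ has a handlebody envelope $H$ meeting $W_j$ in one disc $D$.

Call $\sigma_j$ *essential* if $\partial D$ is essential in $\partial H$. The two cases have the following consequences.

**(E)** If $\sigma_j$ is essential, every simple closed curve surrounding $\sigma_j$ in $W_j$ is homotopically nontrivial in $U\setminus X$. This follows from Lemma 1(c).

**(I)** If $\sigma_j$ is inessential, there is a child $(U',X')$ of the same genus with the following property. Every compact $C\subset U$ embeds in $U'$ by a map that takes envelopes contained in $C$ to envelopes of $(U',X')$.

To see (I), note that $D$ cuts a ball off $H$ and leaves an envelope $H'$ of a child of the same genus. There is a diffeomorphism $\iota:H\to H'$ equal to the identity near $X'$. Use $\iota\circ F^n$, where $F^n(C)\subset\operatorname{int}H$.

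**Proposition 4.** *Every envelope is a handlebody.*

*Proof.* We use induction on the stage $j$. Envelopes of genus 0 are balls, which settles $j=0$. If $\sigma_j\notin U$, the piece already occurs at stage $j-1$. If $\sigma_j\in U$ is inessential, use (I).

Suppose $\sigma_j\in U$ is essential, and put $g=g(U)$ and $W=W_j$. Among the envelopes diffeomorphic to the given one, choose $E$ in normal position with the fewest curves in $\partial E\cap W$. Call these concentric curves $c_1,\dots,c_m$, starting from the innermost. By (E) they are essential in $\partial E$. The curve $c_1$ bounds a disc in $E\cap W$.

If $m=1$, Lemma 2 and induction finish the proof. Suppose $m>1$. The annulus $a\subset W$ between $c_1$ and $c_2$ lies outside $\operatorname{int}E$. Attach a thin neighbourhood $a\times[-1,1]$ to $E$ and call the result $E'$.

The surface $\partial E'$ is obtained by cutting $\partial E$ along $c_1,c_2$ and inserting the annuli $a_\pm=a\times\{\pm1\}$. It has Euler characteristic $2-2g$. Each component contains $a_+$ or $a_-$, and no component is a sphere, because $c_1,c_2$ are essential.

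The image of $H_1(E)$ in $H_1(E')$ has rank at least $g$, by Lemma 1(a). A loop that runs across $a$ from $c_1$ to $c_2$ and returns in $E$ is independent of this image. So $b_1(E')\ge g+1$. By (T1), $\partial E'$ has two components, of total genus $g+1$.

By Lemma 1(b), one component $\Sigma$ encloses $X$ and has genus $g$, and the other is a torus $T$. Say $a_+\subset T$ and $a_-\subset\Sigma$. The complement of $a_+$ in $T$ has Euler characteristic 0, two boundary circles and no disc component. So it is an annulus.

Let $E''\supset E'$ be the envelope bounded by $\Sigma$, and let $Y$ be the closure of $E''\setminus E$. Then $b=Y\cap E$ is an annulus in $\partial E$ with core $c_1$, and $\partial Y=b\cup a_-$.

Since $c_1$ bounds a disc in $E$, there is a thickened disc $Z\cong D^2\times I$ in $E$ with $Z\cap\partial E=\partial D^2\times I=b$. The boundary of $Z\cup Y$ is a sphere, so $Z\cup Y$ is a ball. Thus $E$ and $E''$ both arise from $\overline{E\setminus Z}$ by attaching a ball along the same two discs, and both are orientable. Hence $E''\cong E$. But $\Sigma$ meets $W$ in at most $m-2$ curves, a contradiction. ∎

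**Corollary 5.** *The boundary of every envelope of $(B,A)$ is a Heegaard surface. Let $E_1\subset\operatorname{int}E_0$ be such envelopes and let $K=E_0\setminus\operatorname{int}E_1$. Then the inclusions*
$$E_1\to E_0,\qquad M\setminus\operatorname{int}E_0\to M\setminus\operatorname{int}E_1$$
*are homotopy equivalences. The inclusions of $\partial E_0$ and $\partial E_1$ into $K$, and into $V$, induce isomorphisms in homology.*

*Proof.* The closed complement of an envelope of $(B,A)$ is an envelope of $(B^*,R)$ for $f^{-1}$. Proposition 4 and Lemma 1(a) give the Heegaard splitting and the homotopy equivalences. Excision gives $H_*(K,\partial E_i)=0$. Finally, the two sides of $\partial E_i$ in $V$ are exhausted by regions of this kind. ∎

**Lemma 6.** *Let $E$ be an envelope of a piece $(U,X)$, with $F^n(E)\subset\operatorname{int}E$ for some $n\geq 1$. Put $K=E\setminus\operatorname{int}F^n(E)$.*

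*If $\pi_1\partial E\to\pi_1K$ is onto, then $U\setminus X\cong\partial E\times\mathbb R$ and $E\setminus X\cong\partial E\times(0,1]$. Otherwise neither $\pi_1(U\setminus X)$ nor $\pi_1(E\setminus X)$ is finitely generated.*

*Proof.* The two spaces are the unions of the regions $F^{nl}(K)$ over $l\in\mathbb Z$ and over $l\ge0$. In genus 0, $K$ is a spherical shell, and the first alternative holds.

In positive genus, $K$ is irreducible with $\pi_1$-injective boundary, by Lemma 1(c). If the map is onto, then $K$ is a product by (T2). If not, attaching $F^{nl}(K)$ to the union of the preceding regions strictly enlarges the fundamental group, by van Kampen's theorem. Both groups are then strictly increasing infinite unions. ∎

**Proposition 7.** *For tight $f$, the following are equivalent: $f$ is strongly tight; $\pi_1V$ is finitely generated; $V$ is the product of a closed surface and $\mathbb R$.*

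*Proof.* Lemma 6 for $(B,A)$ shows that the first condition implies the third, and the third clearly implies the second.

Assume the second. Each component $E$ of a tight neighbourhood is an envelope with $F(E)\subset\operatorname{int}E$. By Lemmas 3 and 6, the neighbourhood is strongly tight. The same argument applies to $f^{-1}$, which has the same $V$. ∎

## 3. Proof of Theorem A

**Lemma 8.** *Let $E_1\subset\operatorname{int}E_0$ be envelopes of a piece of positive genus. Then $E_0\setminus\operatorname{int}E_1$ contains a properly embedded annulus joining $\partial E_1$ to an essential curve $\alpha\subset\partial E_0$ that bounds a disc in $E_0$.*

*Proof.* The assertion depends only on the diffeomorphism type of the pair $(E_0,E_1)$. By induction on the stage and (I), we may assume that the piece is at stage $j$ and contains the essential saddle $\sigma_j$.

Put $\partial E_0\cup\partial E_1$ in normal position with respect to $W_j$. Moving outwards from $\sigma_j$, let $\alpha$ be the first intersection curve on $\partial E_0$. It bounds a disc in $E_0$, and it is essential by (E). The preceding curve lies on $\partial E_1$. Take the annulus in $W_j$ between these two curves. ∎

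Let $P$ be as in Theorem A. It is an envelope of $(B,A)$, so $S=\partial P$ is a Heegaard surface by Corollary 5. Choose $n$ with $F^n(P)\subset\operatorname{int}P$, and put
$$Q=M\setminus\operatorname{int}P,\qquad K=P\setminus\operatorname{int}F^n(P).$$
By Lemma 6 and Proposition 7, it suffices to show that $\pi_1S\to\pi_1K$ is onto. This is clear if $g=g(f)=0$, so assume $g\ge1$.

### The strongly irreducible case

Take the annulus $a\subset K$ and the curve $\alpha\subset S$ given by Lemma 8. Cut $K$ along $a$ to obtain $K'$, and put $S'=S\cap K'$.

If $\alpha$ separates $S$, then $a$ separates $K$, since $H_1(S)\to H_1(K)$ is onto. So in all cases each component $K'_l$ of $K'$ contains exactly one component $S'_l$ of $S'$.

Each $S'_l$ is $\pi_1$-injective in $S$, hence in $K'_l$. It is also $\pi_1$-injective in $Q$. Otherwise the loop theorem would give an essential curve of $S$, disjoint from $\alpha$, bounding a disc in $Q$. This would contradict strong irreducibility.

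The manifold $K$ deformation retracts to $S\cup K'$. Hence $\pi_1(Q\cup K)$ is obtained by amalgamating the groups $\pi_1K'_l$ to $\pi_1Q$ along the subgroups $\pi_1S'_l$, and all edge maps are injective.

By Corollary 5, $\pi_1Q\to\pi_1(Q\cup K)$ is onto. The normal form theorem for amalgams then forces each $\pi_1S'_l\to\pi_1K'_l$ to be onto. Hence $\pi_1S\to\pi_1K$ is onto.

### The gradient-like case

Suppose that $f$ is gradient-like and $S$ is not reducible. In genus 1, reducibility and weak reducibility coincide, so assume $g\ge2$.

Now all the planes $W_j$ are properly embedded in $B$, and $W_j\cap A=\{\sigma_j\}$. They cut $B$ into the basins of the sinks. Choose the $g$ planes $W^1,\dots,W^g$ corresponding to the edges outside a spanning tree of the dual graph. Intersection with these planes gives a basis of $H^1(B;\mathbb Z/2)$.

Put $\partial K$ in normal position with respect to them. Since $H_1(S)\to H_1(B)$ is onto, the classes $[S\cap W^l]\in H_1(S;\mathbb Z/2)$ are linearly independent.

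Each $W^l$ contains an annulus in $K$ joining the two components of $\partial K$. Let $\alpha_l$ be its boundary curve on $S$. All curves of $S\cap W^l$ are homologous to $\alpha_l$ in $V$, hence in $S$ by Corollary 5. So the disjoint curves $\alpha_1,\dots,\alpha_g$ are independent, and they cut $S$ into a planar surface. They are null-homotopic in $B$, hence in $P$ by Lemma 1(a).

Undo the isotopy, and apply the same argument to $f^{-1}$. This gives curves $\beta_1,\dots,\beta_g$ that cut $S$ into a planar surface and are null-homotopic in $Q$. Each $\alpha_l$ and each $\beta_l$ bounds an essential annulus joining the two components of $\partial K$.

Let $\Xi$ be the characteristic submanifold of $K$. By (T3), each of these curves can be isotoped into $\Xi\cap S$.

Suppose $\Xi\cap S\neq S$, and let $c$ be a boundary curve of $\Xi\cap S$. It is essential and has geometric intersection number zero with every $\alpha_l$ and every $\beta_l$. So it is isotopic into each of the two planar surfaces, and is therefore null-homotopic in both $P$ and $Q$. By Dehn's lemma the splitting is reducible, a contradiction.

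Hence $S\subset\Xi$. Since $g\ge2$, the component of $\Xi$ containing $S$ is an $I$-bundle over a closed surface, so it equals $K$. As $\partial K$ is disconnected, $K\cong S\times I$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $f$ be tight but not strongly tight, so that $g=g(f)\ge1$. Let $P$ be a tight neighbourhood of $A$, and put
$$S=\partial P,\qquad K_n=F^n\bigl(P\setminus\operatorname{int}F(P)\bigr)\quad(n\in\mathbb Z).$$
The groups $\pi_1K_n$ and $\pi_1(K_n\cup K_{n+1})$ inject into $\pi_1V$. By Lemma 6 and Proposition 7, $\pi_1S\to\pi_1K_0$ is not onto.

**Step 1. The group $\pi_1K_n$ does not embed in the closed orientable surface group $\Gamma_g$ of genus $g$.**

Suppose $\pi_1S\subset\pi_1K_0\subset\Gamma_g$. If $g=1$, then $\pi_1K_0$ is abelian, and Corollary 5 gives $\pi_1S=\pi_1K_0$. If $g\ge2$, then $\pi_1S$ has finite index in $\Gamma_g$, because it is not free. Comparing Euler characteristics shows that the index is 1. Both cases are contradictions.

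**Step 2. Moving the unstable manifolds.**

Let $\widetilde V$ be the universal cover of $V$. The orbit space $\widehat V=V/f$ is a closed 3-manifold covered by $V$. Choose generators $t_1,\dots,t_m$ of $G=\pi_1(K_0\cup K_1)\subset\pi_1V$, and put
$$\mathcal E=\{1\}\cup\{t_i^2\}\cup\{(t_it_j)^2\}.$$

For each pair $(p,q)$ of saddle points of indices 1 and 2, choose discs $\delta_{pq},\delta^*_{pq}\subset\widetilde V$ lifting small open discs of $W^s(p)\cap V$ and $W^u(q)\cap V$ respectively. For each $e\in\mathcal E$, choose a path in $\widetilde V$ from a point of $\delta^*_{pq}$ to a point of $e\,\delta_{pq}$.

By general position, we may assume that the projections of these finitely many paths to $\widehat V$ occupy distinct points at each time. Extend this motion of points to an isotopy of $\widehat V$. Lift it to isotopies $\theta_t$ of $V$ and $\tilde\theta_t$ of $\widetilde V$, starting at the identity. Then $\theta=\theta_1$ commutes with $f$, and
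$$\tilde\theta_1(\delta^*_{pq})\cap e\,\delta_{pq}\neq\emptyset\qquad\text{for all }p,q\text{ and all }e\in\mathcal E.\tag{1}$$

Local rotations make the chosen intersections transverse, so that (1) persists under small perturbations. By parametric transversality, a further small isotopy of $\widehat V$ makes $\theta(W^u(q)\cap V)$ transverse to $W^s(p)\cap V$ for all $p,q$.

**Step 3. The diffeomorphism $f'$.**

Multiply the vector field generating $\theta_t$ by a function $V\to[0,1]$ that equals 0 on $P\cap V$ and 1 outside $f^{-1}(P)$. The new field is bounded in a complete metric lifted from $\widehat V$. So it has a time-one map $\psi:V\to V$, which moves points a bounded distance. This map is the identity on $P\cap V$ and equals $\theta$ near $R$. Define
$$f'=\psi^{-1}f\psi\ \text{ on }V,\qquad f'=f\ \text{ on }A\cup R .$$

Since $\theta$ commutes with $f$, we have $f'=f$ near $A\cup R$. So $f'$ is a diffeomorphism with the same nonwandering set as $f$. Its stable and unstable manifolds meet $V$ in
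$$\psi^{-1}\bigl(W^s(p)\cap V\bigr)\qquad\text{and}\qquad\psi^{-1}\theta\bigl(W^u(q)\cap V\bigr),\tag{2}$$
where $W^s,W^u$ still refer to $f$. These are transverse. Along $A\cup R$ the invariant manifolds are locally unchanged. Thus $f'$ is Morse–Smale, with the same $A$, $R$ and $V$.

By (1), for $f'$ every saddle of index 1 precedes every saddle of index 2.

**Step 4. The obstruction.**

Suppose $\varphi$ is an energy function for $f'$. Its Morse index at a periodic point equals the index of that point. The point is a strict maximum of $\varphi$ on its unstable manifold and a strict minimum on its stable manifold [GLP2, Statement 5].

Choose a saddle $p$ of index 1 with the largest value $c=\varphi(p)$, and a saddle $q$ of index 2 with the smallest value $c^*=\varphi(q)$. Since $p\prec q$ for $f'$, we have $c<c^*$.

As $A$ is connected, every sink is in the closure of the unstable manifold of a saddle of index 1. So $\varphi\le c$ on $A$, and likewise $\varphi\ge c^*$ on $R$. Hence $(c,c^*)$ contains no critical value. For $t$ in this interval, $\{\varphi\le t\}$ is a handlebody of genus $g$, and so is an envelope of $(B,A)$.

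Put
$$V_-=\{\varphi\circ\psi^{-1}<c^*\},\qquad V_+=\{\varphi\circ\psi^{-1}>c\}.$$
These connected open sets cover $V$. Their intersection is the product of an open interval and a surface of genus $g$, and it is $\pi_1$-injective by Lemma 1(c).

For $n\in\mathbb Z$, let $T_n$ be the Bass–Serre tree of the decomposition $V=F^{-n}V_-\cup F^{-n}V_+$. Its vertices are the components of the preimages of these two sets in $\widetilde V$, and they carry signs accordingly. Two vertices of opposite signs are adjacent when they intersect. The group $\pi_1V$ acts preserving signs, with edge stabilizers isomorphic to $\Gamma_g$.

By (2), we have $W^s(p)\cap V\subset V_+$ and $\theta(W^u(q)\cap V)\subset V_-$. Both subsets are $F$-invariant. So, for every $n$, the disc $\delta_{pq}$ lies in a positive vertex $v$ of $T_n$, and $\tilde\theta_1(\delta^*_{pq})$ lies in a negative vertex $w$. By (1), $ev$ is adjacent to $w$ for every $e\in\mathcal E$. Since $1\in\mathcal E$,
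$$d(v,ev)\le2\qquad(e\in\mathcal E).$$

A sign-preserving automorphism without a fixed vertex has translation length at least 2, so its square moves every vertex by at least 4. Therefore every $t_i$ and every $t_it_j$ fixes a vertex. By (T4), $G$ fixes a vertex of $T_n$. Applying $F^n$, we conclude:

> For every $n$, the group $\pi_1(K_n\cup K_{n+1})$ is conjugate into $\pi_1V_-$ or into $\pi_1V_+$.

The group $\pi_1K_n$ cannot be conjugate into both. If it were, it would fix two distinct vertices of $T_0$, hence an edge, contrary to Step 1.

So each $n$ has a well-defined sign, and $n$ and $n+1$ have the same sign. But $K_n\subset V_-$ for $n\gg0$, and $K_n\subset V_+$ for $n\ll0$. This contradiction proves Theorem B. ∎

## 5. Proof of Theorem C

Let $M=P\cup_SQ$, and let $\alpha,\beta\subset S$ be disjoint essential curves bounding discs in $P$ and $Q$. If the splitting is reducible, take them parallel.

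**Step 1. A knot.**

If $\alpha$ and $\beta$ are parallel, let $\Pi$ be a closed annulus strictly between them. Otherwise, choose an arc joining them, and let $\Pi$ be the pair of pants formed by thickening push-offs of $\alpha$ and $\beta$ and the part of the arc between the push-offs.

In both cases $\Pi\subset S\setminus(\alpha\cup\beta)$. It has boundary circles $\alpha',\beta'$ that cobound annuli with $\alpha,\beta$ outside $\operatorname{int}\Pi$. Let $d_\alpha,d_\beta$ be abstract discs capping $\alpha',\beta'$, and put $J=[-\frac14,\frac14]$.

*There is a knot $\gamma$ in the interior of $\Pi\times J$ that is homotopically nontrivial in $S\times J$, and bounds an embedded disc in each of $(\Pi\cup d_\alpha)\times J$ and $(\Pi\cup d_\beta)\times J$.*

For the annulus, take its core. For the pair of pants, use the following Borromean curve. Let $a\subset\operatorname{int}\Pi$ be a circle parallel to $\alpha'$. Take the band sum of $a\times\{t_1\}$ and $a\times\{t_2\}$ along a thin vertical strip of $a\times[t_1,t_2]$. It bounds a disc, namely the rest of that cylinder.

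Let $b$ be a simple loop in $\Pi$ parallel to $\beta'$, based at the foot of the strip. It is null-homotopic in $\Pi\cup d_\beta$. So a height-preserving isotopy in $(\Pi\cup d_\beta)\times J$, fixed at heights $t_1,t_2$, moves the strip to a thin band along the graph of $b$.

The resulting knot $\gamma\subset\Pi\times J$ still bounds a disc in $(\Pi\cup d_\beta)\times J$. In $(\Pi\cup d_\alpha)\times J$ it bounds the union of the band and two horizontal discs. It represents the commutator of $a$ and $b$. This is nontrivial in $\pi_1S$: otherwise the simple loops $a,b$ would generate the same cyclic subgroup, and $\alpha,\beta$ would be parallel.

In both cases the two spanning discs lie in $(\Pi\cup d_\alpha\cup d_\beta)\times J$, which embeds in $\mathbb R^3$. So they determine the same longitude of $\gamma$.

**Step 2. A gradient flow.**

Choose a Morse function $h$ with $P=\{h\le0\}$ and the following critical values:

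- the minima have value $-3$, and the maxima have value $3$;
- one point $\sigma$ of index 1 has value $-1$, and the others have value $-2$;
- one point $\sigma^*$ of index 2 has value $1$, and the others have value $2$.

Choose $h$ and a descending gradient field $\xi$, linear in Morse charts, so that $W^s(\sigma)\cap S=\alpha$ and $W^u(\sigma^*)\cap S=\beta$. This is possible because cutting a handlebody along a disc leaves handlebodies. We take $\xi$ with no connections between saddles of equal index.

In the reducible case we require one more property. The stable manifolds of the other index 1 points meet $S$ in circles disjoint from $\alpha$. By changing $\xi$ just below $S$, isotope these circles off the closed annulus between $\alpha$ and $\beta$, keeping $\alpha$ fixed. Do the same above $S$ for the unstable circles of the other index 2 points.

Put
$$Z_0=\{|h|\le\tfrac14\},\qquad Z_\pm=\{\tfrac54\le\pm h\le\tfrac74\}.$$
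The trajectories through $\Pi$ run from level $\frac74$ to level $-\frac74$. Rescale $\xi$ away from the critical points so that $dh(\xi)=-1$ on these segments and on the three slabs. Let $f_0$ be the time-3 map.

The flow gives copies of $\Pi\times J$ in $Z_+$ and $Z_-$, and $f_0$ maps the first onto the second. Let $\gamma_\pm\subset Z_\pm$ be the copies of $\gamma$.

The level $h=-\frac32$ is $S$ compressed along $\alpha$. So the copy of $\Pi\times J$ in $Z_-$ extends to a copy of $(\Pi\cup d_\alpha)\times J$. This contains a ball $\Delta_-$ in which $\gamma_-$ is unknotted. Similarly, $\gamma_+$ is unknotted in a ball $\Delta_+\subset(\Pi\cup d_\beta)\times J\subset Z_+$.

**Step 3. Inserting a trefoil exterior.**

Choose tubular neighbourhoods $N_\pm\subset\operatorname{int}\Delta_\pm$ of $\gamma_\pm$ with $f_0(N_+)=N_-$. Let $Y$ be the exterior of the trefoil. Form
$$M_\pm=(M\setminus\operatorname{int}N_\pm)\cup Y,$$
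gluing the meridian of the trefoil to the longitude of $\gamma_\pm$. The longitudes correspond under $f_0$, so we can choose gluing maps that correspond under $f_0$. Then $f_0$ and the identity of $Y$ define a diffeomorphism $\bar f:M_+\to M_-$.

The manifold $(\Delta_\pm\setminus\operatorname{int}N_\pm)\cup Y$ is a ball, since capping its boundary gives the meridional filling of $Y$, which is $S^3$. So there are diffeomorphisms $u_\pm:M_\pm\to M$ equal to the identity on $M\setminus\Delta_\pm$. Put
$$f_1=u_-\circ\bar f\circ u_+^{-1}.$$

There are three possibilities for a point $x$. Recall that the flow crosses each slab in time $\frac12$.

- If $x\in\Delta_+$, then $f_1(x)\in f_0(\Delta_+)\cup\Delta_-$. So $h(f_1(x))<\frac54\le h(x)$.
- If $x\notin\Delta_+$ and $f_0(x)\in\Delta_-$, then $f_1(x)\in\Delta_-$. So $h(f_1(x))\le-\frac54<h(x)$.
- Otherwise $f_1(x)=f_0(x)$.

Thus $h$ strictly decreases under $f_1$ off its critical points, and $f_1=f_0$ near those points. Also
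$$f_1(\{h\le\tfrac14\})\subset\{h<-\tfrac14\}.\tag{3}$$

Let $L=P\setminus\operatorname{int}f_0(P)\cong S\times I$. It contains $N_-$ in its interior. Since $f_1(P)=u_-(f_0(P))$,
$$P\setminus\operatorname{int}f_1(P)\cong(L\setminus\operatorname{int}N_-)\cup Y.\tag{4}$$

The torus $\partial N_-$ is incompressible in $L\setminus\operatorname{int}N_-$. Indeed, $\gamma_-$ has infinite order in $\pi_1L$, so only a meridian could bound a compressing disc. That would give a nonseparating sphere in $S\times I$. The torus is also incompressible in $Y$. Hence the trefoil group injects into the fundamental group of (4).

In the reducible case, Step 2 ensures that all points of $\Delta_-$ flow to sinks. An orbit on an unstable separatrix of $\sigma$ follows $f_0$, except possibly for one step landing in $\Delta_-$. So it converges to a sink. The separatrices of the other index 1 points lie below level $-2$ and also converge to sinks. Symmetrically, all one-dimensional stable separatrices lie in the unstable manifolds of sources.

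**Step 4. Transversality and the numbering.**

For $f_1$, the stable manifold of an index 1 point is a plane, so it is not covered by the unstable manifolds of points of index $\le1$. It therefore contains an orbit coming from a fixed point with $h>0$. Being connected, it meets $S$. Similarly, the unstable manifold of each index 2 point meets $S$.

Choose a diffeomorphism $\tau$ supported in $\operatorname{int}Z_0$ such that $\tau(W^u_{f_1}(q))$ and $W^s_{f_1}(p)$ have a transverse intersection point in $\operatorname{int}Z_0$, for all $p$ of index 1 and $q$ of index 2. Put $f_2=\tau f_1$.

By (3), $h$ still strictly decreases off its critical points, and each orbit visits $Z_0$ at most once. So the chosen points are transverse heteroclinic intersections for $f_2$. The restriction to $P$ and the one-dimensional separatrices are unchanged.

By the Kupka–Smale theorem, there is a diffeomorphism $f$, arbitrarily $C^1$-close to $f_2$, whose invariant manifolds are transverse. After conjugating by a diffeomorphism close to the identity, we may assume that $f$ fixes the critical points of $h$.

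In Morse coordinates, $h(x)-h(f_2(x))\ge\kappa|x|^2$ for some $\kappa>0$. The perturbation changes this difference by at most $\varepsilon|x|^2$, with $\varepsilon$ as small as we like. Together with compactness elsewhere, this shows that $h$ strictly decreases under $f$ off its critical points.

So $f$ is Morse–Smale of genus $g$, and $h$ is an energy function for it. The following properties survive the perturbation:

- the nondegeneracy of $h$ on the invariant manifolds;
- the transverse intersections just created;
- the diffeomorphism type of the region (4);
- in the reducible case, the convergence of one-dimensional separatrices to sinks and sources, so that $f$ is gradient-like.

The index 1 points at level $-2$ have height 1, so $\sigma$ has maximal height $k$ among the points of index 1. Every index 2 point lies above $\sigma$ and has height at least $k+1$. Equality holds for $\sigma^*$, since no index 2 point lies below it. So there is a dynamical numbering along which $h$ is nondecreasing.

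Add small bump functions, constant near the critical points, to make the critical values strictly increasing along this numbering. Then compose with a suitable increasing diffeomorphism of $\mathbb R$. The result is a dynamically ordered energy function. By (GLP), $f$ is tight.

**Step 5. Conclusion.**

Both $P$ and $f(P)$ are envelopes of $(B,A)$. By Lemma 1(c) and (4), $\pi_1V$ contains the trefoil group. That group is nonabelian and contains $\mathbb Z^2$, so it lies in no closed orientable surface group. By Proposition 7, $f$ is not strongly tight.

Let $f'$ be the diffeomorphism constructed in §4. It has no energy function. The order $\prec$ is the same for $f$ and $f'$ among points of index $\le1$, and among points of index $\ge2$. For both maps, every point of the first kind precedes every point of the second, by transitivity. So the same numbering is dynamical for $f'$, and $f'$ is gradient-like if $f$ is.

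High forward iterates of the tight neighbourhoods of the attractors of $f$ lie in the region where $f'=f$, so they are tight for $f'$. The same holds for backward iterates and repellers. Hence $f'$ is tight. This proves Theorem C, and with it the Main Theorem. ∎

## 6. Proof of Theorem D

One direction is contained in Proposition 7. Conversely, suppose that $f$ has one sink and one source and that $\pi_1V$ is finitely generated. Lemmas 1 and 3 did not use tightness.

Let $A_i$ be a one-dimensional attractor with basin $U$. Since there is only one sink, $U$ is connected, and no plane $W^s(\sigma)$ with $\sigma\in\mathcal O_i$ separates it. By Lemmas 1 and 3, $V_i=U\setminus A_i$ is irreducible with finitely generated fundamental group. This group is infinite, since it surjects onto $\pi_1U$.

Stallings' theorem [St] says that, for a closed orientable irreducible 3-manifold, an epimorphism $\pi_1\to\mathbb Z$ with infinite finitely generated kernel is induced by a fibration over the circle. Apply it to $V_i/f$. We obtain $V_i\cong\Sigma\times\mathbb R$, with $f(\Sigma\times\{t\})=\Sigma\times\{t+1\}$.

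Then $E=A_i\cup(\Sigma\times[0,\infty))$ is a compact neighbourhood of $A_i$ with $f(E)\subset\operatorname{int}E$ and $\bigcap_n f^n(E)=A_i$. The basin $U$ is $E$ with an open collar attached. So $E$ is irreducible with free fundamental group of rank $g(U)$. It is therefore a handlebody of the required genus, and $E\setminus A_i\cong\partial E\times(0,1]$.

It remains to arrange the disc condition. The image $T$ of $W^s(\mathcal O_i)\setminus\mathcal O_i$ in $V_i/f$ is a closed embedded surface. Isotope the fibration so that the fibre covered by $\partial E$ meets $T$ transversally in the fewest possible curves. By the innermost disc argument, all lifts of these curves surround the saddles in their stable planes.

The planes do not separate $U$, and $H_1(\partial E)\to H_1(U)$ is onto. So each plane meets $\partial E$ in a homologically nontrivial system of curves. Hence the curves surrounding the saddles are homotopically nontrivial in $V_i$. The fibre therefore cuts $T$ into incompressible annuli in $\Sigma\times I$.

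An incompressible annulus with both boundary circles on the same side of $\Sigma\times I$ is parallel into that side [W, Corollary 3.2]. Pushing the fibre across the parallelism would reduce the number of curves. So every annulus joins the two sides.

Consequently each plane $W^s(\sigma)$, $\sigma\in\mathcal O_i$, crosses the surfaces $\Sigma\times\{n\}$ monotonically, and meets $E$ in exactly one disc. Thus $E$ is strongly tight. The same argument applies to $f^{-1}$. ∎
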